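\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\DeclareMathOperator{\pg}{PG}
\DeclareMathOperator{\ag}{AG}
\DeclareMathOperator{\st}{star}
\DeclareMathOperator{\lne}{line}
\newcommand{\rmN}{\mathrm{N}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{An elementary construction of $\frac{q^2-1}{2}$-tight sets
in $\cQ^{+}(5,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
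\maketitle

\begin{abstract}
In this paper, we give a short proof that the Klein quadric
$\cQ^{+}(5,q)$ can be partitioned into two planes and two isomorphic
$\frac{q^2-1}{2}$-tight sets. Such tight sets were constructed for
$q\equiv 5$ or $9 \bmod 12$ by De Beule, Demeyer, Metsch and Rodgers,
and independently by Feng, Momihara and Xiang. Our proof sorts the
lines of $\pg(3,q)$ by the sum of a quartic character over their
points. It uses one double count in place of Gauss sums, and it is
valid for every $q\equiv 1\bmod 4$.

The associated symmetric tactical decompositions of $\pg(3,q)$ and
two-intersection sets of $\ag(2,q)$, known for $q=3^{2e}$, are obtained
for all $q=p^{2e}$ with $p\equiv 3\bmod 4$.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$. A set of lines of the projective
space $\pg(3,q)$ is a \emph{Cameron--Liebler line class} with
\emph{parameter} $x$ if it shares exactly $x$ lines with every spread.
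These sets come from the work of Cameron and Liebler \cite{CL} on
collineation groups with as many orbits on lines as on points. They are
precisely the line sets whose characteristic function can be obtained
by putting weights on the points and adding up the weights along each
line.

The set $\st(\bm{o})$ of lines on a point $\bm{o}$ and the set
$\lne(\pi)$ of lines in a plane $\pi$ are examples with $x=1$. Cameron
and Liebler expected all examples to arise from these by disjoint
unions and complements. Drudge \cite{Dr} refuted this in $\pg(3,3)$,
and Bruen and Drudge \cite{BD} found classes with $x=\frac{q^2+1}{2}$
for all odd $q$. Further families with that parameter appear in
\cite{CP,GMP}, and one with $x=\frac{(q+1)^2}{3}$ in \cite{FMRXZ}.

Classes with $x=\frac{q^2-1}{2}$ were discovered by computer by Rodgers
\cite{Ro}. Their existence for all $q\equiv 5$ or $9\bmod 12$ was proved
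by De Beule, Demeyer, Metsch and Rodgers \cite{DDMR} and by Feng,
Momihara and Xiang \cite{FMX}. Both proofs take place on the Klein
quadric. They select orbits of a cyclic group of order $q^2+q+1$ by
means of a partition of a conic, and they verify the selection using
Gauss sums over $\bbF_{q^3}$ and the Davenport--Hasse product formula.

In this paper, we reprove the main theorem of \cite{DDMR} by writing
down the point weights instead. They are the values of a quartic
character of $\bbF_{q^3}=\ag(3,q)$. All that has to be checked is that
the affine lines missing the origin have the same nonzero weight, up to
fourth roots of unity. This follows from evaluating one sum in two
ways, and the common weight need not even be computed. Apart from basic
facts on finite fields, we use only the Klein correspondence. The
hypothesis $q\not\equiv 1\bmod 3$ is never needed, so we also obtain the
case $q\equiv 1\bmod 12$, which appears to be new.

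\section{Tight sets and point weights}

For a point $P$ of $\cQ^{+}(5,q)$, let $P^\perp$ consist of $P$ and the
points joined to $P$ by a line of the quadric. We write $\bm{c}_X$ for
the characteristic function of a set $X$.

\begin{definition}
An \emph{$x$-tight set} is a subset $\cT$ of $\cQ^{+}(5,q)$ such that
$|P^\perp\cap\cT|=x(q+1)+q^2\bm{c}_{\cT}(P)$ at each point $P$ of the
quadric.
\end{definition}

We say that two lines of $\pg(3,q)$ \emph{meet} if they have a point in
common, so that a line meets itself. The Klein correspondence
\cite[Chapter~15]{Hi} identifies the lines of $\pg(3,q)$ with the points
of $\cQ^{+}(5,q)$, in such a way that $\ell^\perp$ is the set of lines
meeting $\ell$. The sets $\st(\bm{o})$ and $\lne(\pi)$ become the
generators (planes) of the quadric, and collineations of $\pg(3,q)$
induce collineations of the quadric. Thus a line set $\cL$ is $x$-tight
exactly when
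\begin{equation}\label{eq:tight}
|\{m\in\cL : m \text{ meets } \ell\}|=x(q+1)+q^2\bm{c}_{\cL}(\ell)
\quad\text{for every line }\ell .
\end{equation}
This is also one of the standard characterizations of Cameron--Liebler
line classes with parameter $x$ \cite{Pe}. Clearly $\st(\bm{o})$ and
$\lne(\pi)$ satisfy \eqref{eq:tight} with $x=1$. The set of all lines
satisfies it with $x=q^2+1$, since every line meets $1+(q+1)(q^2+q)$
lines.

\begin{lemma}\label{lem:weights}
Let $w$ be a complex function on the points of $\pg(3,q)$ with total
sum $0$, and put $W(\ell)=\sum_{\bm{r}\in\ell}w(\bm{r})$. Then, for every
line $\ell$,
\[
\sum_{m\text{ meets }\ell}W(m)=q^2\,W(\ell).
\]
\end{lemma}
\begin{proof}
A point lies on $q+1$ lines meeting $\ell$ if it is off $\ell$, and on
$q^2+q+1$ such lines if it is on $\ell$. So the left side equals
$(q+1)\sum_{\bm{r}}w(\bm{r})+q^2W(\ell)$.
\end{proof}

\section{The quartic character}

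From now on $q\equiv 1\bmod 4$. Let $\bbF=\bbF_q$, with primitive element
$\omega$, and let $\rmi=\sqrt{-1}\in\bbC$. Define the multiplicative
function $\chi:\bbF\to\bbC$ by $\chi(\omega^n)=\rmi^n$ and $\chi(0)=0$.
Then
\[
\sum_{t\in\bbF}\chi(t)=0
\qquad\text{and}\qquad
\chi(-4)=1,
\]
the latter because $-4=(1+j)^4$ for a square root $j\in\bbF$ of $-1$.

\begin{lemma}\label{lem:binary}
For $z\in\bbF^*$ and $d\in\bbF$ we have
\[
\sum_{x,y\in\bbF}\chi(y^2-zx^2+d)=q\,\chi(z^2d).
\]
\end{lemma}
\begin{proof}
Put $\varepsilon=\chi(z^2)$. If $z$ is a square, then $\varepsilon=1$
and $y^2-zx^2$ is a product of two independent linear forms. Otherwise
$\varepsilon=-1$ and $y^2-zx^2$ is the norm form of $\bbF_{q^2}$. In both
cases the form takes each nonzero value $q-\varepsilon$ times, and the
value zero $(q-\varepsilon)+\varepsilon q$ times. Hence the sum is
$(q-\varepsilon)\sum_t\chi(t+d)+\varepsilon q\chi(d)=\varepsilon q\chi(d)$.
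\end{proof}

\section{Algebraic results}

\subsection{Two sums}

Let $\bbE=\bbF_{q^3}$, with norm $\rmN(u)=u^{q^2+q+1}$ to $\bbF$. Every
$\theta\in\bbE\setminus\bbF$ has a cubic minimal polynomial over $\bbF$,
whose value at $x\in\bbF$ is $\rmN(x-\theta)$. Put
\[
w(u)=\chi(\rmN(u))\qquad(u\in\bbE).
\]
This function is multiplicative, its values on $\bbE^*$ are powers of
$\rmi$, and $w(t)=\chi(t)^3=\overline{\chi(t)}$ for $t\in\bbF$. For
complex numbers $A$ and $B$, we write $A\sim B$ if $A=\rmi^kB$ for some
integer $k$.

\begin{definition}
For $\theta\in\bbE\setminus\bbF$, let
\[
S(\theta)=\sum_{t\in\bbF}w(t-\theta),\qquad
K(\theta)=\sum_{x\in\bbF}\chi\bigl(x\,\rmN(x-\theta)\bigr).
\]
\end{definition}

The substitution $t\mapsto rt+s$ gives
\begin{equation}\label{eq:affine}
S(r\theta+s)=w(r)S(\theta)\sim S(\theta)
\qquad(r\in\bbF^*,\ s\in\bbF),
\end{equation}
and the substitution $t=1/x$ for $t\neq0$ gives
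\begin{equation}\label{eq:invert}
S(1/\theta)\sim\sum_{t\in\bbF}w(1-t\theta)
=1+\sum_{x\in\bbF^*}\chi\bigl(x^{-3}\rmN(x-\theta)\bigr)=1+K(\theta).
\end{equation}

\subsection{A double count}

\begin{lemma}\label{lem:double}
If $\alpha\in\bbE\setminus\bbF$ has minimal polynomial
$g(X)=X^3+aX^2+bX+c$, then $K(\alpha+a)=K(\alpha^2)$.
\end{lemma}
\begin{proof}
Since $\alpha$ has degree $3$, we have $c\neq0$ and $\alpha^2\notin\bbF$.
Squaring the relation $\alpha(\alpha^2+b)=-(a\alpha^2+c)$ gives the
minimal polynomial of $\alpha^2$, so
\begin{equation}\label{eq:square}
\rmN(z-\alpha^2)=z(z+b)^2-(az+c)^2\qquad(z\in\bbF).
\end{equation}
We sum $\chi(\Phi)$ over all $(x,y,z)\in\bbF^3$ in two ways, where
\[
\Phi=y^2+by+cx+z\,(y-x^2+ax).
\]

First fix $x$ and $y$. The sum over $z$ vanishes unless $y=x(x-a)$, and
in that case
\[
\Phi=x\bigl(x(x-a)^2+b(x-a)+c\bigr)=x\,g(x-a)=x\,\rmN(x-a-\alpha)
\]
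for all $z$. So the total is $qK(\alpha+a)$.

Now fix $z$. If $z=0$, the sum over $x$ vanishes because $c\neq0$. If
$z\neq0$, we complete both squares and use \eqref{eq:square}:
\[
\Phi=\Bigl(y+\frac{z+b}{2}\Bigr)^2-z\Bigl(x-\frac{az+c}{2z}\Bigr)^2
-\frac{\rmN(z-\alpha^2)}{4z}.
\]
By Lemma~\ref{lem:binary} and $\chi(-4)=1$, the sum over $x$ and $y$ is
$q\chi\bigl(z\,\rmN(z-\alpha^2)\bigr)$. So the total is also
$qK(\alpha^2)$.
\end{proof}

\subsection{Results on $S(\theta)$}

\begin{theorem}\label{thm:S}
For all $\theta,\eta\in\bbE\setminus\bbF$ we have
$S(\eta)\sim S(\theta)\neq0$.
\end{theorem}
\begin{proof}
We first show that
\begin{equation}\label{eq:recip}
S(1/\theta)\sim S(\theta)\qquad\text{for all }\theta\in\bbE\setminus\bbF.
\end{equation}
By \eqref{eq:affine} we may replace $\theta$ by
$\rmN(\theta)\theta=\theta^{q^2+q+2}$, which is a square in $\bbE$. So let
$\theta=\alpha^2$, with $a,b,c$ as in Lemma~\ref{lem:double}. The
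product $(\alpha+a)(\theta+b)$ is nonzero and equals $ab-c\in\bbF$. By
\eqref{eq:invert}, Lemma~\ref{lem:double} and \eqref{eq:affine},
\[
S\Bigl(\frac1\theta\Bigr)\sim 1+K(\alpha^2)=1+K(\alpha+a)
\sim S\Bigl(\frac{1}{\alpha+a}\Bigr)
=S\Bigl(\frac{\theta+b}{ab-c}\Bigr)\sim S(\theta).
\]

Now let $\theta$ and $\eta$ be arbitrary. If $\eta\in\bbF\theta+\bbF$,
then $S(\eta)\sim S(\theta)$ by \eqref{eq:affine}. Otherwise
$1,\theta,\eta$ is a basis of $\bbE$ over $\bbF$, so
$\theta\eta-r\theta-s\eta\in\bbF$ for some $r,s\in\bbF$. Then
$(\theta-s)(\eta-r)\in\bbF^*$, and \eqref{eq:affine} and \eqref{eq:recip}
give
\[
S(\eta)\sim S\bigl(1/(\theta-s)\bigr)\sim S(\theta-s)\sim S(\theta).
\]

Finally, $S(\theta)$ is a sum of an odd number of powers of $\rmi$. Its
real and imaginary parts therefore add up to an odd integer, and
$S(\theta)\neq0$.
\end{proof}

\section{The construction}

\subsection{A model for $\pg(3,q)$}

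We regard $\bbE$ as $\ag(3,q)$, with origin $\bm{o}$, and complete it to
$\pg(3,q)$ by a plane at infinity $\pi$. Extend $w$ by giving the points
of $\pi$ weight $0$, and let $W(\ell)$ be the sum of the weights on a
line $\ell$.

A line of $\pi$ has weight $0$. So does a line through $\bm{o}$, since
$\sum_{t\in\bbF}w(tv)=w(v)\sum_t\overline{\chi(t)}=0$. Summing over the
lines through $\bm{o}$, and using $w(\bm{o})=0$, we see that $w$ has
total sum $0$. The affine part of any other line $\ell$ has the form
$\{v(t-\theta):t\in\bbF\}$ with $v\in\bbE^*$ and
$\theta\in\bbE\setminus\bbF$, so that $W(\ell)=w(v)S(\theta)$.

Fix one value $\sigma$ of $S$, and define
\[
\cL_1=\bigl\{\ell: W(\ell)\in\{\sigma,\rmi\sigma\}\bigr\},\qquad
\cL_2=\bigl\{\ell: W(\ell)\in\{-\sigma,-\rmi\sigma\}\bigr\}.
\]
By Theorem~\ref{thm:S}, the sets $\st(\bm{o})$, $\lne(\pi)$, $\cL_1$,
$\cL_2$ partition the lines of $\pg(3,q)$. Let $\rho:\bbC\to\bbR$ be the
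$\bbR$-linear map with $\rho(\sigma)=\rho(\rmi\sigma)=1$. Then
\begin{equation}\label{eq:rho}
\rho(W(\ell))=\bm{c}_{\cL_1}(\ell)-\bm{c}_{\cL_2}(\ell)
\quad\text{for every line }\ell.
\end{equation}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
For every prime power $q\equiv1\bmod4$, and in particular for
$q\equiv5$ or $9\bmod12$, the points of $\cQ^{+}(5,q)$ can be partitioned
into two generators $\pi_1,\pi_2$ and two $\frac{q^2-1}{2}$-tight sets
$\cT_1,\cT_2$ which are interchanged by a collineation of the quadric.
\end{theorem}
\begin{proof}
Let $\pi_1,\pi_2,\cT_1,\cT_2$ be the Klein images of $\st(\bm{o})$,
$\lne(\pi)$, $\cL_1$, $\cL_2$. Given a line $\ell$, let $n_k$ be the
number of lines of $\cL_k$ meeting $\ell$. Subtracting \eqref{eq:tight}
for $\st(\bm{o})$ and for $\lne(\pi)$ from \eqref{eq:tight} for the set of
all lines, we get
\[
n_1+n_2=(q^2-1)(q+1)
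+q^2\bigl(\bm{c}_{\cL_1}(\ell)+\bm{c}_{\cL_2}(\ell)\bigr).
\]
Applying $\rho$ to Lemma~\ref{lem:weights} and using \eqref{eq:rho}, we
get
\[
n_1-n_2=q^2\bigl(\bm{c}_{\cL_1}(\ell)-\bm{c}_{\cL_2}(\ell)\bigr).
\]
Hence $n_k=\frac{q^2-1}{2}(q+1)+q^2\bm{c}_{\cL_k}(\ell)$ for $k=1,2$,
which is \eqref{eq:tight}. Since $w(\omega^2)=-1$, the collineation
$u\mapsto\omega^2u$ changes the sign of every weight, and so it
interchanges $\cL_1$ and $\cL_2$.
\end{proof}

\section{Tactical decompositions and affine sets}

The same weights give the two applications found in \cite{DDMR} for
$q=3^{2e}$; the second is also in \cite{FMX}. The lines on a point
$\bm{r}$ cover that point $q^2+q+1$ times and every other point once, so
\begin{equation}\label{eq:star}
\sum_{\ell\ni\bm{r}}W(\ell)=q(q+1)\,w(\bm{r}).
\end{equation}

\begin{lemma}\label{lem:abs}
We have $|\sigma|^2=q$. If $q=p^{2e}$ with $p\equiv3\bmod4$, then
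$\sigma\sim\sqrt q$.
\end{lemma}
\begin{proof}
There are $(q^2-1)(q^2+q+1)=(q+1)(q^3-1)$ lines in $\cL_1\cup\cL_2$. By
\eqref{eq:star},
\[
(q+1)(q^3-1)|\sigma|^2=\sum_\ell|W(\ell)|^2
=\sum_{\bm{r}}\overline{w(\bm{r})}\sum_{\ell\ni\bm{r}}W(\ell)
=q(q+1)(q^3-1).
\]
A prime $p\equiv3\bmod4$ remains prime in $\bbZ[\rmi]$, so
$\sigma\overline{\sigma}=p^{2e}$ forces $\sigma\sim p^e$.
\end{proof}

For the rest of this section, $q=p^{2e}$ with $p\equiv3\bmod4$. By
Lemma~\ref{lem:abs}, the function
$\delta(\bm{r})=\rho\bigl(\sqrt q\,w(\bm{r})\bigr)$ takes the values
$\pm1$ on $\bbE^*$. Let $\cP_1$ and $\cP_2$ be the sets of points where
it is $1$ and $-1$, respectively.

A partition of the points together with a partition of the lines is a
\emph{tactical decomposition} if the number of elements of each class
incident with a given point or line depends only on the class of that
point or line. It is \emph{symmetric} if the two partitions have equally
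many classes.

\begin{theorem}
The point classes $\{\bm{o}\}$, $\pi$, $\cP_1$, $\cP_2$ and the line
classes $\st(\bm{o})$, $\lne(\pi)$, $\cL_1$, $\cL_2$ form a symmetric
tactical decomposition of $\pg(3,q)$.
\end{theorem}
\begin{proof}
If we merge $\cP_1$ with $\cP_2$ and $\cL_1$ with $\cL_2$, the
decomposition is clearly tactical. It remains to consider the
differences, and by \eqref{eq:rho} and \eqref{eq:star} these are
\begin{align}
|\ell\cap\cP_1|-|\ell\cap\cP_2|
&=\sqrt q\,\bigl(\bm{c}_{\cL_1}(\ell)-\bm{c}_{\cL_2}(\ell)\bigr),
\label{eq:diff}\\
|\st(\bm{r})\cap\cL_1|-|\st(\bm{r})\cap\cL_2|
&=\sqrt q\,(q+1)\,\delta(\bm{r}).\notag
\end{align}
They depend only on the classes of $\ell$ and $\bm{r}$.
\end{proof}

\begin{corollary}
There is a set of $\frac{q^2-q}{2}$ points of $\ag(2,q)$ which meets
every line in $\frac{q-\sqrt q}{2}$ or $\frac{q+\sqrt q}{2}$ points, with
both numbers occurring.
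\end{corollary}
\begin{proof}
Let $\tau$ be an affine plane of $\bbE$ missing $\bm{o}$. By
\eqref{eq:diff}, the sum of $\delta$ over any line of $\tau$ is
$\pm\sqrt q$. So each line of $\tau$ has $\frac{q\pm\sqrt q}{2}$ points
in each of $\cP_1$ and $\cP_2$. Let $D$ be the sum of $\delta$ over
$\tau$. Adding the squares of the $q^2+q$ line sums gives
$q(q^2+q)=D^2+q\cdot q^2$, so $D=\pm q$. Thus one of $\tau\cap\cP_1$ and
$\tau\cap\cP_2$ has size $\frac{q^2-q}{2}$. Both signs occur in every
parallel class, since otherwise $|D|=q\sqrt q$.
\end{proof}

\section{Final remarks}

For $q\equiv5$ or $9\bmod12$, the tight sets of Theorem~\ref{thm:main}
are those of \cite{DDMR}. To see this, give the line through
$x,y\in\bbE$ the Pl\"ucker coordinates
$(u,v)=(y-x,\ x^qy^{q^2}-x^{q^2}y^q)$. This is the model of the quadric
used there, and multiplication by $\lambda\in\bbE^*$ acts on it as
$(u,v)\mapsto(\lambda u,\rmN(\lambda)\lambda^{-1}v)$. The vector
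$\bm{w}_1+\rmi\bm{w}_2$ in the proof of their main theorem is a linear
combination of characteristic vectors of tight sets. It therefore comes
from a point weighting, which is unique because the point-line incidence
matrix has full row rank. The vector is invariant under the elements of
norm $1$ and is multiplied by $\rmi$ under $\omega$, so the same holds
for the weighting. Now $\omega$ fixes $\bm{o}$ and every point of $\pi$,
and together with the elements of norm $1$ it generates $\bbE^*$. Hence
the weighting is a multiple of $\overline{w}$, and their sets are ours
for a suitable choice of $\sigma$. In particular, the symmetry behind
our choice of $w$ is the one exploited in \cite{Ro,DDMR,FMX}.

The algebra behind Lemma~\ref{lem:double} is the classical solution of a
quartic equation through a pencil of conics. Here the pencil is
$\Phi=0$, with parameter $z$, and \eqref{eq:square} is a resolvent cubic
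of $x\,g(x-a)$. Transformation formulas for sums of the quadratic
character over quartics and cubics can be found in \cite{Ni}. For a
cubic which splits over $\bbF$, the analogue of $S(\theta)$ is a finite
field hypergeometric function of dihedral type; see \cite{FLRST} for that
theory. The values of $\rmN$ along an affine line are also used, in a
different way, in \cite{FMRXZ}. None of these results is needed for the
proofs above.

\end{document}
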